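\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\sC}{\mathcal C}
\newcommand{\sS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Equidistribution speed of iterated preimages]{A short proof of the equidistribution speed of iterated preimages for rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hao and Ji showed that, for a rational map of degree $d\geq 2$, the iterated preimages of a point outside the super-attracting cycles equidistribute with speed $O(nd^{-n})$ against H\"older continuous d.s.h.\ observables. We give a short, self-contained proof. It replaces the estimates of Denker--Przytycki--Urba\'nski and the analysis of the Fatou set by one induction, in which the degrees and the diameters of the pull-backs of a ball control each other. The resulting bound is sharper near super-attracting cycles, and its dependence on the H\"older exponent is optimal.
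\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a rational map $f:\P^1\to\P^1$ of degree $d\geq 2$, with measure of maximal entropy $\mu_f$. By the work of Brolin \cite{Bro}, Lyubich \cite{Lyu} and Freire--Lopes--Ma\~n\'e \cite{FLM}, the measures $d^{-n}(f^n)^*(\delta_a)$ tend to $\mu_f$ for all $a\in\P^1$, with at most two exceptions. This paper is about the speed of that convergence. Write $\sS_f$ for the finite set of super-attracting periodic points. For $a\notin\sS_f$ and $\sC^2$ observables, Drasin--Okuyama \cite{DO} and Dinh--Sibony \cite{DS} obtained the speed $O(\lambda^{-n})$ for each $1<\lambda<d$. Okuyama \cite{Oku} and Hao--Ji \cite{HJ} independently improved this to $O(nd^{-n})$, and the result of Hao--Ji covers a larger class of observables.

We denote by $\dist$ the spherical distance, scaled so that $\P^1$ has diameter $1$, and we put $\dist(a,\emptyset):=1$. A continuous function $\phi:\P^1\to\R$ is \emph{d.s.h.}\ when $dd^c\phi$ is a finite signed measure. The total variation of this measure is written $\|dd^c\phi\|$; our normalization is $dd^c\log|z|=\delta_0$ on $\mathbb C$. For $0<\alpha\leq1$, let $\|\phi\|_\alpha:=\sup_{x\neq y}|\phi(x)-\phi(y)|/\dist(x,y)^\alpha$. The main theorem of \cite{HJ} is the following.

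\begin{thm}[{\cite[Theorem 1.2]{HJ}}]\label{thm:HJ}
Let $f$ be a rational map of degree $d\geq2$ and let $0<\alpha\leq 1$. There is $C=C(f,\alpha)>0$ such that for all $a\notin\sS_f$, all $n\geq1$ and all $\alpha$-H\"older d.s.h.\ functions $\phi$,
\[
|\langle d^{-n}(f^n)^*(\delta_a)-\mu_f,\phi\rangle|\leq C\Big[1+\log\frac1{\dist(a,\sS_f)}\Big]nd^{-n}\big(\|\phi\|_\alpha+\|dd^c\phi\|\big).
\]
\end{thm}

In the statement printed in \cite{HJ} the constant is written $C(f)$. The constant produced by the proof there depends on $\alpha$, and Theorem \ref{thm:lower} below shows that it must.

We give a short proof of a stronger estimate, which contains Theorem \ref{thm:HJ} with $C(f,\alpha)=C(f)/\alpha$.

\begin{thm}\label{thm:main}
Let $f$ be a rational map of degree $d\geq2$. There is $C=C(f)\geq1$ such that for all $a\notin\sS_f$, $n\geq1$, $0<\alpha\leq1$ and all $\alpha$-H\"older d.s.h.\ functions $\phi$,
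\[
|\langle d^{-n}(f^n)^*(\delta_a)-\mu_f,\phi\rangle|\leq d^{-n}\|\phi\|_\alpha+C\Big[\frac n\alpha+\log\frac1{\dist(a,\sS_f)}\Big]d^{-n}\|dd^c\phi\|.
\]
\end{thm}

Taking $\alpha=1$ gives:

\begin{cor}
There is $C=C(f)>0$ such that for all $a\notin\sS_f$, $n\geq1$ and $\phi\in\sC^2(\P^1)$,
\[
|\langle d^{-n}(f^n)^*(\delta_a)-\mu_f,\phi\rangle|\leq C\Big[n+\log\frac1{\dist(a,\sS_f)}\Big]d^{-n}\|\phi\|_{\sC^2}.
\]
\end{cor}

The difficulty lies in showing that an exponentially small ball has exponentially small pull-backs under $f^n$. Both \cite{HJ} and \cite{Oku} take this from Denker--Przytycki--Urba\'nski \cite[Lemma 3.4]{DPU}, which rests on their estimate for the sum of the logarithmic distances from an orbit to the critical set \cite[Lemma 2.3]{DPU}. In \cite{HJ} these results are then extended to the whole sphere, by means of the classification of Fatou components and a case analysis in B\"ottcher coordinates.

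Our proof needs none of these tools, and it treats the Julia and Fatou sets together. It uses two elementary facts. If the degree of a pull-back is bounded, then shrinking the ball makes the pull-back small. If the successive pull-backs are small, then each critical point is met at most once, so the degree is bounded. The second fact only requires smallness at \emph{earlier} times, and so the two can be alternated in an induction (Proposition \ref{prop:diameter}).

Each fact is known separately. The first is a Schwarz lemma for maps of bounded degree, of a kind familiar from \cite{CJY}. The second comes from a lemma of Przytycki \cite[Lemma 1]{Prz}. The closest argument to ours is in \cite[Section 2]{Oku}, where the degree bound is deduced in this way from the diameter bound of \cite{DPU}. A similar degree bound, under an exponential shrinking hypothesis, is \cite[Lemma 3.6]{PRL}, and the telescope argument of Levin--Przytycki--Shen \cite{LPS} is related in spirit. Our contribution is the induction, which proves both bounds at once and takes neither as input. The passage from diameters to equidistribution in Section \ref{sec:main} follows \cite{HJ}. Apart from textbook complex analysis, we only quote the standard properties of $\mu_f$ listed in \eqref{eqn:mu}.

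\medskip

The term $n/\alpha$ in Theorem \ref{thm:main} has the right order for every map:

\begin{thm}\label{thm:lower}
Let $f$ be a rational map of degree $d\geq2$ and let $a\in\P^1$. For every sufficiently small $\alpha>0$ and every sufficiently large $n$, there is a non-constant Lipschitz d.s.h.\ function $\phi$, depending on $\alpha$ and $n$, such that
\[
|\langle d^{-n}(f^n)^*(\delta_a)-\mu_f,\phi\rangle|\geq\frac{\log d}{24}\cdot\frac n\alpha\, d^{-n}\big(\|\phi\|_\alpha+\|dd^c\phi\|\big).
\]
\end{thm}

For periodic points in place of preimages, the speed $O(nd^{-n})$ against $\sC^2$ observables was recently obtained by Okuyama \cite{Oku2} with a different method.

\section{Przytycki's lemma for non-periodic critical points}

The following is \cite[Lemma 1]{Prz} for critical points in the Julia set. The same argument works in general; compare \cite[Lemma 3.1]{GV}.

\begin{lem}\label{lem:return}
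If $\theta>0$ is small enough, then $\dist(f^p(c),c)>\theta^p$ for every non-periodic critical point $c$ and every $p\geq1$.
\end{lem}

\begin{proof}
There are finitely many critical points, so we may fix $c$. If the orbit of $c$ converges to a cycle, let $\eta$ be the distance from $c$ to that cycle; it is positive because $c$ is not periodic. Otherwise put $\eta:=1$. Choose $L\geq2$ such that the spherical derivative satisfies $\|Df(z)\|\leq L\dist(z,c)\leq L$ for all $z$.

Let $\ep:=\dist(f^p(c),c)$ and suppose that $\ep<L^{-p}/4$. On the closed ball $\overline B(c,2\ep)$, which is convex, we have $\|Df^p\|\leq2\ep L^p\leq1/2$. Since $f^p$ moves the center by $\ep$, it is a contraction of this ball into itself. Hence the orbit of $c$ converges to a cycle that meets the ball, and $\eta\leq2\ep$. In all cases $\ep\geq\min(L^{-p}/4,\eta/2)$, so any $\theta<\min(1/(4L),\eta/2)$ will do.
\end{proof}

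\section{Degree and diameter of the pull-back of a ball}

In a coordinate $z$ obtained by rotating the sphere, $B(0,r)$ is the disk $\{|z|<\tan(\pi r/2)\}$, and the spherical distance is at most the Euclidean one.

\begin{lem}\label{lem:schwarz}
Let $F$ be a non-constant rational map and $0<r,t<1$. Let $W$ be a component of $F^{-1}(B(a,r))$ such that $\diam W\leq1/2$ and $F:W\to B(a,r)$ has degree at most $D$. Then every connected set $V\subset W$ with $F(V)\subset B(a,tr)$ satisfies $\diam V\leq4Dt^{1/D}$.
\end{lem}

\begin{proof}
Rotate the source and the target so that $0\in W$ and $a=0$. Then $W\subset\{|z|\leq1\}$. The function $G:=F/\tan(\pi r/2)$ has modulus $1$ on $\partial W$, and by convexity of the tangent it has modulus less than $t$ on $V$. Let $z_1,\dots,z_l$ be its zeros in $W$, with multiplicity, so that $1\leq l\leq D$. The maximum principle for $\prod_i(z-z_i)/G(z)$ gives
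\[
\prod_{i=1}^l|z-z_i|\leq2^l|G(z)|\qquad\text{on }W.
\]
Thus $V$ is covered by the $l$ disks $\{|z-z_i|<2t^{1/l}\}$. As $V$ is connected, $\diam V\leq4lt^{1/l}\leq4Dt^{1/D}$.
\end{proof}

We now fix the constants. By a \emph{topological disk} we mean a simply connected domain. Every point of $\P^1$ has a neighborhood whose preimage consists of components of diameter at most $1/2$, on each of which $f$ is a power map of the unit disk in suitable coordinates. If $\theta$ is smaller than a Lebesgue number of this cover, then:

\begin{itemize}
\item[(L)] For every topological disk $U$ with $\diam U\leq\theta$, each component $U'$ of $f^{-1}(U)$ is a topological disk with $\diam U'\leq1/2$, and $f:U'\to U$ is bijective unless $U'$ contains a critical point.
\end{itemize}

Fix $0<\theta\leq1/d$ for which both (L) and Lemma \ref{lem:return} hold, and set
\[
D:=d^{2d-2},\qquad\tau:=\Big(\frac\theta{4D}\Big)^D.
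\]
These constants depend only on $f$. Given $a\notin\sS_f$, define for $n\geq0$
\[
r_n:=\tfrac14\,\tau^n\dist(a,\sS_f),\qquad B_n:=B(a,r_n).
\]

\begin{prop}\label{prop:diameter}
The following hold for every $n\geq0$.
\begin{itemize}
\item[$(\mathrm A_n)$] Every component $V$ of $f^{-n}(B_n)$ has diameter at most $1/2$, and $f^n:V\to B_n$ has degree at most $D$.
\item[$(\mathrm B_n)$] For every $m\geq1$, every component of $f^{-n}(B_{n+m})$ has diameter at most $\theta^m$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{lem:schwarz} with $F=f^n$ and $t=\tau^m$, statement $(\mathrm A_n)$ implies $(\mathrm B_n)$, because $4D\tau^{m/D}\leq\theta^m$. Also $(\mathrm A_0)$ is clear. It remains to deduce $(\mathrm A_n)$ from $(\mathrm B_0),\dots,(\mathrm B_{n-1})$ when $n\geq1$.

Let $V$ be a component of $f^{-n}(B_n)$. For $0\leq k\leq n$, the set $V_k:=f^{n-k}(V)$ is a component of $f^{-k}(B_n)$, so $(\mathrm B_k)$ gives
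\begin{equation}\label{eqn:small}
\diam V_k\leq\theta^{n-k}\qquad(0\leq k<n).
\end{equation}
We can therefore apply (L) in turn to $V_0=B_n,V_1,\dots,V_{n-1}$. It shows that $\diam V\leq1/2$, and that $f:V_k\to V_{k-1}$ is bijective unless $V_k$ contains a critical point.

Suppose that a critical point $c$ lies in both $V_j$ and $V_k$, where $1\leq j<k\leq n$. Then $c$ is not periodic: otherwise its orbit would lie in $\sS_f$, whereas $f^k(c)\in B_n$ and $B_n\cap\sS_f=\emptyset$. Both $c$ and $f^{k-j}(c)$ belong to $V_j$, so by \eqref{eqn:small}
\[
\dist(f^{k-j}(c),c)\leq\theta^{n-j}\leq\theta^{k-j}.
\]
This contradicts Lemma \ref{lem:return}. Hence each of the at most $2d-2$ critical points lies in at most one of $V_1,\dots,V_n$, and $f^n:V\to B_n$ has degree at most $d^{2d-2}=D$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\omega$ be the Fubini--Study form of mass $1$. The probability measure $\mu_f$ satisfies (see \cite[Chapter 1]{DS2})
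\begin{equation}\label{eqn:mu}
f^*\mu_f=d\cdot\mu_f,\qquad f_*\mu_f=\mu_f,\qquad\mu_f=\omega+dd^cu\ \text{ with $u$ continuous}.
\end{equation}
Rotate the coordinate so that $a=0$. For $0<r<1$, let $\nu_r$ be the uniform probability measure on the circle $\{|z|=r\}$, which is contained in $B(a,r)$. The function
\[
h_r(z):=\log\frac{\max(|z|,r)}{\sqrt{1+|z|^2}}
\]
is continuous on $\P^1$, and
\begin{equation}\label{eqn:h}
dd^ch_r=\nu_r-\omega,\qquad\log r-1\leq h_r\leq0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m:=\lceil n/\alpha\rceil$ and $r:=r_{n+m}$. On each component $V$ of $f^{-n}(B(a,r))$, the measures $(f^n)^*(\delta_a)$ and $(f^n)^*(\nu_r)$ have the same mass, namely the degree of $f^n|_V$. These degrees add up to $d^n$. By Proposition \ref{prop:diameter}, $(\diam V)^\alpha\leq\theta^{m\alpha}\leq d^{-n}$. Therefore
\begin{equation}\label{eqn:first}
|\langle d^{-n}(f^n)^*(\delta_a-\nu_r),\phi\rangle|\leq d^{-n}\|\phi\|_\alpha.
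\end{equation}

By \eqref{eqn:mu} and \eqref{eqn:h}, $d^{-n}(f^n)^*(\nu_r)-\mu_f=d^{-n}dd^c\big((h_r-u)\circ f^n\big)$. Both $(h_r-u)\circ f^n$ and $\phi$ are continuous and d.s.h., so we may integrate by parts:
\begin{equation}\label{eqn:second}
|\langle d^{-n}(f^n)^*(\nu_r)-\mu_f,\phi\rangle|\leq d^{-n}\Big(\log\frac1r+1+\|u\|_\infty\Big)\|dd^c\phi\|.
\end{equation}
Since $n+m\leq3n/\alpha$, we have
\[
\log\frac1r\leq\frac{3n}\alpha\log\frac1\tau+\log\frac1{\dist(a,\sS_f)}+\log4.
\]
Adding \eqref{eqn:first} and \eqref{eqn:second} proves the theorem with $C:=3\log(1/\tau)+3+\|u\|_\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We keep the notation of Section \ref{sec:main}. Let $L\geq d$ be a Lipschitz constant of $f$, and fix $0<\alpha\leq\log d/(4\log L)$. Put
\[
M:=\frac{n\log d}{4\alpha},\qquad r:=e^{-M},\qquad\phi:=h_r\circ f^n.
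\]
By \eqref{eqn:h}, $\|dd^c\phi\|\leq2d^n$ and the oscillation of $\phi$ is at most $M+1$. Differentiating $h_r$ shows that it is $(2/r)$-Lipschitz, so $\phi$ is $2e^ML^n$-Lipschitz. Hence, for large $n$,
\[
\|\phi\|_\alpha\leq(M+1)^{1-\alpha}(2e^ML^n)^\alpha\leq2(M+1)d^{n/2}\leq d^n.
\]
On the other hand $\langle d^{-n}(f^n)^*(\delta_a),\phi\rangle=h_r(0)=-M$, while \eqref{eqn:mu} gives
\[
\langle\mu_f,\phi\rangle=\langle\mu_f,h_r\rangle=\langle\omega,h_r\rangle+\langle\nu_r-\omega,u\rangle\geq-\tfrac12-2\|u\|_\infty.
\]
Here we used that $h_r\geq\log(|z|/\sqrt{1+|z|^2})$, a function whose integral against $\omega$ is $-1/2$. Thus, for large $n$,
\[
|\langle d^{-n}(f^n)^*(\delta_a)-\mu_f,\phi\rangle|\geq\frac M2=\frac{n\log d}{8\alpha}.
\]
Since $\|\phi\|_\alpha+\|dd^c\phi\|\leq3d^n$, the theorem follows.
\end{proof}

\end{document}
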